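\documentclass[nofootinbib,notitlepage,amsmath,amssymb,aps,prd]{revtex4-1}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\dd{{\rm d}}
\def\ep{\epsilon}
\def\ad{{\rm ad}}
\def\one{\mathbf{1}}
\def\Prob{{\rm Pr}}
\def\mH{\mathcal{H}}
\def\mV{\mathcal{V}}
\def\mK{\mathcal{K}}
\def\mN{\mathcal{N}}
\def\mC{\mathcal{C}}
\def\mD{\mathcal{D}}

\begin{document}

\title{Friedmann dynamics for arbitrary states in interacting group field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In group field theory with a scalar field clock, a bouncing cosmology is known to emerge when the interaction is dropped, or when the state is assumed to remain coherent or Gaussian. Here both simplifications are removed. The interaction can be any polynomial with a sufficiently regular kernel; it may couple infinitely many modes and need not be bounded below. It is proved that in the weak-coupling limit the volume of every state in the Fock space follows a classical expansion history, selected according to the Born rule. These histories obey the Friedmann equation until the interaction becomes important, and the result continues to hold when the interaction dominates. For condensates the bounce of loop quantum cosmology is recovered with an error bound, and under a condition on the volume spectrum small volumes are suppressed at any coupling and for all times. In a recently proposed quartic and sextic model of the dark sector, the limiting histories never accelerate and the rescaled mean volume diverges.
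\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

A theory of quantum gravity has to account for a large universe that expands according to the Friedmann equation. If space is built from quanta of geometry, this is a many-body problem of an awkward type: the number of quanta grows with the volume, so even a very weak interaction between them eventually matters.

Group field theory (GFT) gives this problem a precise form. With a massless scalar field $\chi$ as a clock, Wilson-Ewing obtained a relational Hamiltonian on the Fock space of quanta of geometry \cite{WE, Addendum}. He showed that condensates bounce and then approach the flat Friedmann solution, as in earlier GFT models \cite{OSW, AGW} and in loop quantum cosmology (LQC) \cite{APS}. The derivation neglects the interaction and assumes that a coherent state stays coherent.

For the free theory the second assumption is unnecessary, since Gielen and Polaczek found an equation for the mean volume that is exact in any state \cite{GP}. Less is known with interactions. They have been studied in mean-field theory \cite{dCPS, MLO, GO}, perturbatively and numerically for one mode \cite{GP, GS}, and in the Bogoliubov approximation \cite{CDO}. The closest work is by Calcinari, Greco, Oriti and Pellecchia \cite{CGOP}, who applied a Gaussian closure to one mode with quartic and sextic couplings, and found terms that mimic dust and a cosmological constant. Their equation concerns states with zero mean field, at volumes where the interaction is subdominant. They leave open what happens for coupled modes, for displaced states, and at larger volumes.

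In this paper the interacting Schr\"odinger equation is treated without any closure, by following the probability distribution of the volume in place of its mean. There are three results. The first, Eq.~\eqref{res1}, shows that small volumes are improbable at any coupling and at all times when the clock momentum is large. The second, Eq.~\eqref{res2}, bounds the error of the condensate dynamics of \cite{WE} in the interacting theory. The third and main result, Eq.~\eqref{res3}, determines the expansion of every state in the weak-coupling limit, up to and including volumes at which the interaction dominates. In this limit it also answers the three questions above.

Several ideas are borrowed from other fields. The expansion about a classical solution is due to Hepp \cite{Hepp}, the use of a moving cutoff on particle numbers is adapted from propagation bounds for bosons \cite{FLS}, and inequality \eqref{dk} is a variant of the Davis--Kahan estimate \cite{DK}. That an inverted oscillator turns a quantum state into a classical ensemble is familiar from inflation \cite{GuthPi}, and the spreading of wave packets along unstable manifolds is known for finitely many degrees of freedom \cite{DBR, Paul, SVT, Taboada}. The argument below applies to arbitrary states, to infinitely many modes, and to Hamiltonians that need not be essentially self-adjoint.

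\section{Group Field Theory}
\label{s.gft}

Let the real GFT field on $SU(2)^4 \times \mathbb{R}$ be expanded in a real basis that diagonalizes the kinetic term and the volume of a spin-network node. The modes are labeled by $J$, and a quantum in mode $J$ has volume $v_J \ge 0$. In Planck units, the relational Hamiltonian of \cite{WE} is
\be
\mH = - \sum_J \left[ \f{\pi_J^2}{2 \mK^{(2)}_J} + \f{\mK^{(0)}_J \varphi_J^2}{2} \right] + U ,
\ee
and it represents the momentum $\pi_\chi$ of the clock. Define $x_J = |\mK^{(0)}_J \mK^{(2)}_J|^{1/4} \varphi_J$, its conjugate $p_J$, and $M_J = -{\rm sgn}(\mK^{(0)}_J) |\mK^{(0)}_J/\mK^{(2)}_J|^{1/2}$.

A mode is stable if its two $\mK$ have the same sign. It then contributes $M_J(x_J^2+p_J^2)/2$, and $a_J = (x_J+ip_J)/\sqrt2$. Otherwise it is unstable and contributes $M_J(x_J^2-p_J^2)/2$. For unstable modes it is convenient to set, with $s_J = {\rm sgn}\, M_J$,
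\be \label{qp}
Q_J = \f{x_J - s_J p_J}{\sqrt2}, \qquad P_J = \f{s_J x_J + p_J}{\sqrt2}, \qquad a_J = \f{Q_J + iP_J}{\sqrt2}.
\ee
This $a_J$ differs from that of \cite{WE} only by a phase. Dropping zero-point energies, the free Hamiltonian is $\mH_0 = \mH_s + \mH_u$ with
\be
\mH_s = \sum_{J \notin I} M_J a_J^\dag a_J, \qquad
\mH_u = \f12 \sum_{J \in I} |M_J| (Q_J P_J + P_J Q_J).
\ee
The set $I$ of unstable modes is assumed finite and non-empty, as it is for a Laplacian kinetic term with suitable signs \cite{LowSpin}. There may be infinitely many stable modes, with unbounded $M_J$ and $v_J$. Let $M = \max_{J\in I} |M_J|$, and let $I_*$ be the set of the $r$ unstable modes that attain this maximum. As in \cite{WE}, Newton's constant is fixed by $M^2 = 3\pi G$. The symbol $Q$ denotes the $r$ commuting operators $Q_J$ with $J \in I_*$.

The number of quanta, the volume and their sum are
\be
N = \sum_J a_J^\dag a_J, \qquad V = \sum_J v_J a_J^\dag a_J, \qquad A = \sum_J w_J a_J^\dag a_J, \qquad w_J = 1+v_J .
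\ee

The interaction is specified by a real-valued polynomial with terms of degree $3 \le k_0 \le k \le d$,
\be
u(z) = \sum_{k=k_0}^d \sum_{l=0}^k \sum_{J_1 \dots J_k} u^{(l)}_{J_1 \dots J_k} \, \bar z_{J_1} \cdots \bar z_{J_l} z_{J_{l+1}} \cdots z_{J_k},
\ee
whose kernels are required to satisfy
\be \label{uv}
\sum_{J_1 \dots J_k} (w_{J_1} + \dots + w_{J_k})^4 \, \big| u^{(l)}_{J_1 \dots J_k} \big|^2 < \infty .
\ee
With colons denoting normal ordering and $0<\ep\le1$,
\be \label{int}
U = \ep^{-1} \, {:}u(\sqrt\ep\, a){:} \; + \; {:}\tilde u_\ep(\sqrt\ep\, a){:} \, .
\ee
Thus $1/\ep$ is the number of quanta at which $U$ begins to compete with $\mH_0$. For a simplicial interaction $k_0=d=5$ and the coupling constant is $\ep^{3/2}$. The second term allows for other factor orderings: $\tilde u_\ep$ is any real polynomial of degree at most $d-2$, with no constant term, whose kernels obey \eqref{uv} uniformly in $\ep$.

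Condition \eqref{uv} holds for every vertex with a cutoff on the spins, or with enough damping at large spin. For a normal-ordered function of the field, the same condition without the weights is needed just to make $U|0\rangle$ normalizable. Nothing is assumed about the sign or the combinatorics of the vertex.

The operator $\mH = \mH_0+U$ is symmetric on the span $\mD$ of the occupation number basis. When $U$ is a function of the field, $\mH$ commutes with complex conjugation in the field representation, so it has self-adjoint extensions by von Neumann's theorem \cite{RS}. There can be many of them. From now on $\mH$ is \emph{any} self-adjoint extension, $V(\chi) = e^{i\mH\chi} V e^{-i\mH\chi}$, and $\Prob_\chi$ is a probability in the normalized state $\Psi(\chi) = e^{-i\mH\chi}\Psi$. Spectral projectors are written $\one(\cdot)$, and $\Pi_n = \one(N \le n)$.

Constants $C$ may change from line to line. They depend on the model, but not on $\ep$, the time, the state or the extension. The strength of the interaction relative to $\mH_0$ will be measured by
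\be \label{kappa}
\kappa(y) = C_1 \sum_{k=k_0}^d y^{k-2}, \qquad \text{which satisfies} \qquad \int_{-\infty}^0 \kappa(y e^{Ms}) \, \dd s \le \f{\kappa(y)}{M}.
\ee
The constant $C_1$ is chosen large enough for \eqref{lip} and \eqref{wbound} below to hold.

\section{Classical Theory}
\label{s.cl}

The classical counterpart of $\sqrt\ep\, a_J$ is an amplitude $z_J$. The phase space has the norm $\|z\|^2 = \sum_J w_J^4 |z_J|^2$, and the rescaled volume $\mV(z) = \sum_J v_J |z_J|^2$ satisfies $|\mV(z)-\mV(z')| \le (\|z\|+\|z'\|)\|z-z'\|$.

The free flow $e^{tL}$ multiplies a stable amplitude by $e^{-iM_Jt}$. It multiplies the real and imaginary parts of an unstable amplitude by $e^{|M_J|t}$ and $e^{-|M_J|t}$ respectively, so $\|e^{tL}\| \le e^{M|t|}$. In integral form, Hamilton's equations are
\be \label{eom}
z(t) = e^{(t-t_0)L} z(t_0) + \int_{t_0}^t e^{(t-s)L} F(z(s)) \, \dd s, \qquad F_J = -i \f{\partial u}{\partial \bar z_J}.
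\ee
Here $F(0)=0$, and \eqref{uv} with the Cauchy--Schwarz inequality gives
\be \label{lip}
\|F(z) - F(z')\| \le \kappa(y) \|z-z'\| \qquad \text{for} \quad \|z\|, \|z'\| \le y.
\ee
Solutions are therefore unique, depend continuously on their initial data, and exist for as long as they remain bounded.

The solutions that matter for cosmology are those that leave $z=0$ at the fastest possible rate. For $q \in \mathbb{R}^r$, let $\zeta(q)$ have components $q_J/\sqrt2$ on $I_*$ and zero elsewhere, and consider
\be \label{unst}
z_q(t) = e^{Mt} \zeta(q) + \int_{-\infty}^t e^{(t-s)L} F(z_q(s)) \, \dd s, \qquad t \le 0.
\ee
In the norm $\sup_{t \le 0} e^{-Mt}\|z(t)\|$, the integral is a polynomial map with Lipschitz constant at most $\kappa(y)/M$ on the ball of radius $y$. By the implicit function theorem there is a unique small solution for small $q$, and it is real-analytic in $q$. Writing $Z(q) = z_q(0)$, uniqueness implies
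\be
z_q(t) = Z(e^{Mt}q), \qquad Z(q) = \zeta(q) + O(|q|^{k_0-1}).
\ee
Continuing these solutions forward with \eqref{eom} extends $Z$ continuously to an open set $\Omega \subset \mathbb{R}^r$ that is star-shaped about the origin. A ray leaves $\Omega$ only if the corresponding solution blows up in finite relational time.

The volume on this family of solutions is described by
\be
\Phi(q) = \mV(Z(q)), \qquad \Phi_\ell(q) = \ell^{-2}\Phi(\ell q), \qquad \Phi_0(q) = \f12 \sum_{J \in I_*} v_J q_J^2 .
\ee
The function $\Phi_\ell(q)$ is jointly continuous for $\ell \ge 0$ and $\ell q \in \Omega$.

\section{Quantum Theory}
\label{s.qt}

The aim of this section is to bound the probability that the volume departs from its value on a given classical solution. Three elementary estimates are needed.

The first concerns a normal-ordered monomial of degree $k$ with a square-summable kernel. On the $n$-particle sector its norm is at most $(n+k)^{k/2}$ times the $\ell^2$ norm of the kernel. Let $\ad_Y K = i[K,Y]$. Then $\ad_A$ multiplies the kernel by a signed sum of the $w_{J_i}$ (and a factor $i$), and contracting one index with $z$ costs at most a factor $\|z\|$.

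Let $W_z$ be the terms of order two or higher in $a, a^\dag$ in $\ep^{-1}{:}u(z+\sqrt\ep\,a){:}$, together with ${:}\tilde u_\ep(z+\sqrt\ep\,a){:}$, so that $W_0=U$. Take $R \ge 1$ and $y = \|z\|+\sqrt{\ep R}$. On the range of $\Pi_{R+d}$, a term of order $m\ge2$ coming from the degree $k$ part of $u$ is bounded by $C R (\ep R)^{(m-2)/2}\|z\|^{k-m} \le CRy^{k-2}$. The contribution of $\tilde u_\ep$ is bounded by $C(1+y)^{d-2}$. By \eqref{uv} the same holds after one or two commutators, so
\be \label{wbound}
\| (\ad_A^{\,j} W_z) \Pi_{R+d} \| \le \tfrac12 R\, \kappa(y) + C \big(1+\kappa(y)\big), \qquad j=0,1,2.
\ee
Similarly $\|(\ad_A^{\,j} \mH_u)\Pi_{R+d}\| \le CR$. Both bounds also hold with $\ad_V$ in place of $\ad_A$.

The second estimate is a commutator expansion. Let $Y$ be diagonal in the occupation basis, let $K$, $\ad_Y K$ and $\ad_Y^2 K$ be bounded, and let $\phi$ be smooth with compactly supported derivative. Then
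\be \label{comm}
\| [K, \phi(Y/R)] \| \le \f{C_\phi}{R} \|\ad_Y K\|, \qquad
\Big\| i[K,\phi(Y/R)] - \f1R \phi'(Y/R)\, \ad_Y K \Big\| \le \f{C_\phi}{R^2} \|\ad_Y^2 K\|.
\ee
To see this, write $\phi(y) = \phi(0) + \int \widehat{\phi'}(\theta) (e^{i\theta y}-1)(i\theta)^{-1} \dd\theta$, use $[K,e^{i\theta Y}] = e^{i\theta Y}(e^{-i\theta Y}Ke^{i\theta Y}-K)$, and apply Taylor's theorem in $\theta$. The cutoff used below is $g(y) = \int_y^\infty \beta^2$, where $\beta$ is a fixed real smooth function supported in $[\f12,1]$ with $\int\beta^2=1$. Thus $g=1$ for $y \le \f12$ and $g=0$ for $y \ge 1$.

The third estimate relates the distributions of two observables that almost commute. Let $X$ be self-adjoint and let $\Pi$ be a projector with $X\Pi$ bounded. Let $\Gamma = \Pi\Gamma$ be bounded and self-adjoint. Then
\be \label{dk}
\| \Gamma\, \one(|X| \ge E) \| \le \f{\|[\Gamma,X]\|}{E - \|\Pi X \Pi\|} \qquad \text{if} \quad E > \|\Pi X\Pi\|.
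\ee
Indeed $\Gamma X = (\Pi X \Pi)\Gamma + \Pi[\Gamma,X]$. Multiplying on the right by $X^{-1}\one(|X|\ge E)$ shows that the norm $c$ on the left of \eqref{dk} satisfies $Ec \le \|\Pi X\Pi\| c + \|[\Gamma,X]\|$.

\bigskip

Now let $z(t)$ solve \eqref{eom}. The distance of a quantum state from $z$ is measured by
\be
A_z = D(z/\sqrt\ep)\, A\, D(z/\sqrt\ep)^\dag = \sum_J w_J (a_J - z_J/\sqrt\ep)^\dag (a_J - z_J/\sqrt\ep),
\ee
where $D$ is the displacement operator. The free rotation of the stable modes is removed by setting $\alpha_J = e^{iM_Jt}z_J/\sqrt\ep$ for $J \notin I$ and $\alpha_J = z_J/\sqrt\ep$ for $J \in I$. By \eqref{eom}, $\alpha(t)$ is continuously differentiable. The distribution of $A_{z(t)}$ in $\Psi(t)$ is then the distribution of $A$ in
\be
\xi(t) = D(\alpha(t))^\dag e^{i\mH_s t} \Psi(t).
\ee

The evolution of $\xi$ needs some care, since the extension is arbitrary. Let $\mH_1(t) = e^{i\mH_st}(\mH_u+U)e^{-i\mH_st}$. Its kernels differ from those at $t=0$ by phases, so $\mH_1(t)(N+1)^{-d/2}$ is bounded and norm-continuous in $t$. For $\psi \in \mD$ and any extension,
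\be
i \f{\dd}{\dd t} \langle \psi, e^{i\mH_st}\Psi(t) \rangle = \langle \mH_1(t)\psi, e^{i\mH_st}\Psi(t) \rangle .
\ee
Since $\mD$ is dense, $(N+1)^{-d/2} e^{i\mH_st}\Psi(t)$ is continuously differentiable in norm. The normal-ordered series for $D$ shows that the bounded operator $(N+1)^{d/2}D(\alpha(t))\Pi_n$ is also continuously differentiable. The product rule can therefore be applied to $\Pi_n\xi$, with the result
\be \label{xi}
i \f{\dd}{\dd t} \Pi_n \xi = \Pi_n K \Pi_{n+d}\, \xi, \qquad
K = D^\dag \mH_1 D - i D^\dag \dot D = \mH_u + e^{i\mH_st} W_{z(t)} e^{-i\mH_st} + \text{a real number}.
\ee
The terms of $\mH_u$ and $u$ that are linear in $a, a^\dag$ have canceled against $iD^\dag \dot D$ because $z$ is a solution. Only \eqref{xi} is used below, and it holds for every extension.

Consider the moving cutoff $\Gamma = g(A/R(t))$, where $R(t) \ge 1$ obeys
\be \label{rdot}
\dot R/R \ge 2M + \kappa, \qquad \kappa = \kappa\big(\|z\|+\sqrt{\ep R}\big).
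\ee
Since $A \ge N$, the operator $\Gamma$ vanishes for $N>R$. In $[K,\Gamma]$ one may then drop the real number and replace $K$ by the bounded operator $K_R = \Pi_{R+d}K\Pi_{R+d}$. Write $\beta$ for $\beta(A/R)$. The second bound in \eqref{comm} for $g$, the first for $\beta$, and $\|\ad_A^2K_R\| \le CR(1+\kappa)$ give
\be \label{dgamma}
\partial_t \Gamma + i[K_R,\Gamma] \ge \f1R\, \beta \Big( \f{\dot R}{R} A - \ad_A K_R \Big) \beta - \f{C(1+\kappa)}{R}.
\ee
The free part of the commutator satisfies
\be
\ad_A \mH_u = \sum_{J \in I} w_J |M_J| (Q_J^2-P_J^2) \le 2MA + C .
\ee
For the remaining part one uses \eqref{wbound} and the fact that $A \ge R/2$ on the support of $\beta$. Together these give $\beta(\ad_AK_R)\beta \le (2M+\kappa)\beta A\beta + C(1+\kappa)$. By \eqref{rdot}, the right-hand side of \eqref{dgamma} is therefore at least $-C(1+\kappa)/R \ge -C\dot R/R^2$. Taking the expectation value in $\xi$ and integrating from $\chi_0$ to $\chi_1$,
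\be \label{cone}
\Prob_{\chi_1}\big(A_{z(\chi_1)} > R(\chi_1)\big) \le \Prob_{\chi_0}\big(A_{z(\chi_0)} > \tfrac12 R(\chi_0)\big) + \f{C}{R(\chi_0)}.
\ee
The error term does not grow with the length of the interval, and this is what makes it possible to reach macroscopic volumes.

\bigskip

Suppose that $\|z(t)\| \le Be^{M(t-\chi_1)}$ on $[\chi_0,\chi_1]$, and take $0<\delta\le B$. The function
\be
R(t) = \f{\delta^2}{\ep} \exp\Big[ 2M(t-\chi_1) - \int_t^{\chi_1} \kappa\big(2Be^{M(s-\chi_1)}\big) \dd s \Big]
\ee
satisfies \eqref{rdot}, because $\|z\|+\sqrt{\ep R} \le 2Be^{M(t-\chi_1)}$. By \eqref{kappa}, $R(\chi_0)$ is at least
\be \label{r0}
R_0 = \f{\delta^2}{\ep}\, e^{-2M(\chi_1-\chi_0)}\, e^{-\kappa(2B)/M}.
\ee
Assume for now that $R_0 \ge 1$, which implies $\ep/\delta^2 \le 1/R_0 \le 1$.

It remains to pass from $A_z$ to the volume. Acting on $\xi(\chi_1)$, the observable $\ep V - \mV(z(\chi_1))$ becomes
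\be
X = \ep V + \ep \sum_J v_J (\bar\alpha_J a_J + \alpha_J a_J^\dag), \qquad \|\alpha\| \le B/\sqrt\ep.
\ee
Take $\Pi = \one(\ep A \le 2\delta^2)$ and $\Gamma = g(\ep A/2\delta^2)$. Then $\|\Pi X\Pi\| \le 2\delta^2 + 2\sqrt2 B\delta \le 5B\delta$. On the sectors with $N \le 2\delta^2/\ep+1$ the norm of $\ad_AX$ is at most $CB\delta$, so \eqref{comm} gives $\|[\Gamma,X]\| \le C\ep B/\delta$. From \eqref{dk} with $E=6B\delta$,
\be
\| \one(|X| \ge 6B\delta)\, \xi \| \le C\ep/\delta^2 + \| \one(\ep A > \delta^2)\, \xi \|.
\ee
Combining this with \eqref{cone} gives the estimate that was sought. \emph{If $z$ solves \eqref{eom} with $\|z(t)\| \le Be^{M(t-\chi_1)}$ on $[\chi_0,\chi_1]$, and $0<\delta\le B$, then in every state}
\be \label{key}
\Prob_{\chi_1}\Big( \big|\ep V - \mV(z(\chi_1))\big| \ge 6B\delta \Big) \le 2\, \Prob_{\chi_0}\big(A_{z(\chi_0)} > \tfrac12 R_0\big) + \f{C}{R_0}.
\ee
For $R_0<1$ this holds trivially, taking $C\ge1$.

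Evolution toward the past is covered by the same argument, since $-\mH$ has the same form as $\mH$ with $(Q_J,P_J)$ replaced by $(P_J,-Q_J)$.

\section{Bounce}
\label{s.bounce}

In LQC the energy density is bounded for all states \cite{ACS}. A probabilistic version of this property holds in interacting GFT, because a state of small volume cannot carry a large value of the conserved quantity $\pi_\chi = \mH$. For this result only, assume that
\be \label{spec}
\inf_J v_J > 0, \qquad \mu = \sup_J |M_J|/v_J < \infty.
\ee
Some condition of this type is unavoidable, since a stable mode with $v_J=0$ carries clock momentum but no volume.

Take $V_1 \ge 1$ and $0<\eta<1$, and set $\kappa_1 = \kappa(\sqrt{\ep V_1})$. Let $\Pi = \one(V \le V_1)$ and $\Gamma = g\big(1+(V-V_1)/2\eta V_1\big)$, so that $\Gamma=1$ for $V \le (1-\eta)V_1$. On the range of $\Pi$ one has $N \le CV_1$, and $\mH\Pi$ is bounded. From $\pm\mH_0 \le \mu V + C$, together with \eqref{wbound} at $z=0$ and \eqref{comm},
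\be
\|\Pi\mH\Pi\| \le \mu V_1 + C(1+V_1\kappa_1), \qquad \|[\Gamma,\mH]\| \le C(1+\kappa_1)/\eta .
\ee
Now apply \eqref{dk} with $X=\mH$, noting that $\one(|\mH|\ge E)$ commutes with the evolution. \emph{If \eqref{spec} holds, then at any coupling and in any state supported on $|\pi_\chi| \ge E$,}
\be \label{res1}
\sup_{\chi\in\mathbb{R}} \Prob_\chi\big(V \le (1-\eta)V_1\big) \le \left( \f{C(1+\kappa_1)}{\eta\,[E - \mu V_1 - C(1+V_1\kappa_1)]} \right)^2 ,
\ee
\emph{provided that the square bracket is positive.}

At fixed coupling, take $\eta=1/2$ and $V_1 = cE^{2/d}$ with $c$ small. The probability of a volume below $V_1/2$ is then $O(E^{-4/d})$ at every time.

At weak coupling, take $V_1 = (1-\eta)E/\mu$ with $\eta<1/2$. If $\kappa_1/\eta$ and $1/\eta E$ are small enough, the bracket exceeds $\eta E/2$, and the probability that $V \le (1-2\eta)E/\mu$ is at most $C/\eta^4E^2$. In this sense the density $E^2/2V^2$ is bounded by $\rho_c = \mu^2/2$. For a single mode of volume $v_o$ this is $3\pi G/2v_o^2$, the critical density found in \cite{WE}.

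\bigskip

For condensates the whole trajectory through the bounce can be followed. Let $\Psi = D(\sigma)|0\rangle$ with $0<\|\sigma\|<\infty$. The volume predicted by the free mean-field calculation of \cite{WE} is $V_\sigma(\chi) = \mV(e^{\chi L}\sigma)$. Define $\mN(\chi) = \|\sigma\|^2e^{2M|\chi|}$ and $b = \sqrt{\ep\mN(\chi)}$, and assume that $\kappa(2b) \le M\eta/12$ for some $0<\eta\le1$. It is enough to consider $\chi\ge0$.

Let $z$ solve \eqref{eom} with $z(0) = \sqrt\ep\,\sigma$. For as long as $t\le\chi$ and $\|z(t)\| \le 2be^{M(t-\chi)}$, equations \eqref{lip} and \eqref{kappa} give
\be
\|z(t) - e^{tL}z(0)\| \le 2be^{M(t-\chi)} \f{\kappa(2b)}{M} \le \f{\eta}{6}\, be^{M(t-\chi)}.
\ee
This implies $\|z(t)\| \le \f76 be^{M(t-\chi)}$, so by continuity both bounds hold on all of $[0,\chi]$. In particular $|\mV(z(\chi)) - \ep V_\sigma(\chi)| \le \eta b^2/2$.

Now use \eqref{key} on $[0,\chi]$ with $B=2b$ and $\delta = \eta b/24$. Then $6B\delta = \eta b^2/2$, and $R_0 \ge \eta^2\|\sigma\|^2/C$ because $\kappa(4b) \le 2^{d-2}\kappa(2b)$. The initial probability vanishes since $A_{z(0)}\Psi=0$. \emph{For a condensate, therefore,}
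\be \label{res2}
\Prob_\chi\Big( |V - V_\sigma(\chi)| \ge \eta\, \mN(\chi) \Big) \le \f{C}{\eta^2\|\sigma\|^2}
\qquad \text{whenever} \qquad \kappa\big(2\sqrt{\ep\mN(\chi)}\big) \le \f{M\eta}{12}.
\ee

For example, put $n_b$ quanta in one mode of $I_*$ with volume $v_o>0$, choosing $\sigma = e^{i\pi/4}\sqrt{n_b}$. Then $V_\sigma = v_o n_b\cosh(\sqrt{12\pi G}\,\chi)$ is the LQC solution and $\mN \le CV_\sigma$, so \eqref{res2} bounds the relative error. For a simplicial interaction, the volume follows the LQC bounce with a relative error of order $n_b^{-1/2} + (\ep V_\sigma)^{3/2}$, although the other modes are being excited.

\section{Cosmology}
\label{s.cosmo}

Now let $\Psi$ be arbitrary. Consider any sequence along which
\be \label{lim}
\ep \to 0, \qquad \chi\to\infty, \qquad \ell = \sqrt\ep\, e^{M\chi} \to \ell_\infty \in [0,\infty),
\ee
with any choice of extension at each step. If $\ell_\infty=0$, the universe is large but contains far fewer than $1/\ep$ quanta. If $\ell_\infty>0$, the interaction contributes at all orders. The aim is to find the limit of $Y = e^{-2M\chi}V(\chi)$.

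One standard fact will be used twice. Suppose self-adjoint operators $X_n$ converge to $X$ on a core of $X$ that lies in all their domains. Then $f(X_n)\to f(X)$ strongly for every bounded continuous $f$. This follows from the identity $[(X_n-i)^{-1}-(X-i)^{-1}](X-i)\psi = (X_n-i)^{-1}(X-X_n)\psi$, which gives strong resolvent convergence, and from Theorem VIII.20 of \cite{RS}. In both applications $\mD$ is a core because it consists of analytic vectors. The first application is that $e^{-i\mH T} \to e^{-i\mH_0T}$ strongly as $\ep\to0$ at fixed $T$.

Let $\mC$ be a compact set with $\ell_\infty\mC \subset \Omega$. There are $\ell_1>\ell_\infty$ and $b>0$ such that $\ell' q\in\Omega$ and $\|Z(\ell' q)\| \le b\ell'$ for all $q\in\mC$ and $0\le\ell'\le\ell_1$. Fix $0<\theta\le b$ and set $c_\theta = \theta^2e^{-\kappa(2b\ell_1)/M}$. Divide $\mC$ into finitely many Borel cells, so small that $\f12\sum_{J\in I_*}w_J(q_J-q_J')^2 \le c_\theta/4$ for any $q,q'$ in the same cell.

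Suppose first that the distribution of $Q$ in $\Psi$ is supported in one cell, and let $q$ be a point of that cell. Apply \eqref{key} on $[T,\chi]$ to the solution $z(t) = Z(\sqrt\ep\,e^{Mt}q)$, with $B=b\ell$ and $\delta=\theta\ell$. Once $\ell\le\ell_1$, equation \eqref{r0} gives $R_0 \ge c_\theta e^{2MT}$. Dividing the volumes in \eqref{key} by $\ell^2$,
\be \label{cell}
\big\| \one\big(|Y-\Phi_\ell(q)| \ge 6b\theta\big)\Psi \big\|^2 \le 2\,\Prob_T\big(A_{z(T)} > \tfrac12c_\theta e^{2MT}\big) + \f{Ce^{-2MT}}{c_\theta}.
\ee
Take the limit \eqref{lim} at fixed $T$. Then $\Psi(T)\to e^{-i\mH_0T}\Psi$ and $z(T)/\sqrt\ep \to e^{MT}\zeta(q)$, so $D(z(T)/\sqrt\ep)^\dag\Psi(T)$ converges in norm. The probability on the right of \eqref{cell} therefore tends to $\|\one(e^{-2MT}A_T > c_\theta/2)\Psi\|^2$, where
\be
A_T = \sum_{J\in I} \f{w_J}{2} \Big[ e^{2|M_J|T}(Q_J-q_J)^2 + e^{-2|M_J|T}P_J^2 - 1 \Big] + \sum_{J\notin I} w_Ja_J^\dag a_J
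\ee
and $q_J=0$ outside $I_*$. As $T\to\infty$, the operator $e^{-2MT}A_T$ converges on $\mD$ to $\f12\sum_{J\in I_*}w_J(Q_J-q_J)^2$, which is at most $c_\theta/4$ on the cell. The standard fact, applied to a function rising from 0 at $c_\theta/4$ to 1 at $c_\theta/2$, shows that this probability vanishes as $T\to\infty$. The left-hand side of \eqref{cell} does not depend on $T$, so it tends to zero.

There are finitely many cells, $\theta$ is arbitrarily small, and $\Phi_\ell(q)\to\Phi_{\ell_\infty}(q)$. By linearity it follows that, for any $\Psi$ and any open set $O\supset\Phi_{\ell_\infty}(\mC)$,
\be \label{loc}
\one(Y\notin O)\, \one(Q\in\mC)\, \Psi \to 0.
\ee

Finally, let $f$ be bounded and continuous, let $\eta>0$, and let $\Psi$ be a unit vector supported on $\ell_\infty Q\in\Omega$. By inner regularity of the spectral measure, one can choose finitely many compact sets $\mC_j$ as above with two properties. First, the vectors $\Psi_j = \one(Q\in\mC_j)\Psi$ sum to $\Psi$ up to an error $\eta$ in norm. Second, the sets $\Phi_{\ell_\infty}(\mC_j)$ have disjoint open neighborhoods $O_j$, on each of which $f$ is within $\eta$ of a constant $f_j$.

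By \eqref{loc}, $\Psi_j$ may be replaced in the limit by $\one(Y\in O_j)\Psi_j$. The vectors $(f(Y)-f_j)\one(Y\in O_j)\Psi_j$ are mutually orthogonal and have norms at most $\eta\|\Psi_j\|$. Hence $f(Y)\sum_j\Psi_j$ is asymptotically within $\eta$ of $\sum_jf_j\Psi_j$, and so is $f(\Phi_{\ell_\infty}(Q))\sum_j\Psi_j$. Since $\eta$ is arbitrary, this proves the main result.

\emph{In the limit \eqref{lim}, for every bounded continuous $f$, every choice of self-adjoint extensions and every $\Psi$ in the Fock space,}
\be \label{res3}
\Big\| \Big[ f\big(e^{-2M\chi}V(\chi)\big) - f\big(\Phi_{\ell_\infty}(Q)\big) \Big] \one(\ell_\infty Q\in\Omega)\, \Psi \Big\| \to 0 .
\ee

The projector only removes the histories that have already blown up classically. It is the identity if $\ell_\infty=0$, or if no solution of Sec.~\ref{s.cl} blows up. No semi-classicality or moment condition has been imposed on $\Psi$, which can be the no-space state $|0\rangle$ or a superposition of condensates.

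Since \eqref{res3} is a strong limit of uniformly bounded operators, products taken at different times converge too, and the limits are all functions of $Q$. The volumes at different large times therefore commute in the limit, and their joint distribution is that of the classical history
\be \label{hist}
V(\chi) = \ep^{-1}\,\Phi\big(\sqrt\ep\, e^{M\chi}q\big),
\ee
with a single $q$ drawn from the Born distribution of $Q$ in $\Psi$.

\bigskip

Suppose that $v_J>0$ for some $J\in I_*$. The spectrum of $Q$ is absolutely continuous, so $\Phi_0(Q)>0$ with probability one. For $\ell_\infty=0$ the history is $V = \Phi_0(q)\,e^{\sqrt{12\pi G}\,\chi}$, and toward the past the same holds with $P$ in place of $Q$ and $-\chi$ in place of $\chi$. At weak coupling, then, every state connects a contracting flat Friedmann universe to an expanding one.

In \eqref{hist}, changing $|q|$ only shifts the origin of $\chi$. The relation between the expansion rate and the volume can thus depend on the state only through the direction $n = q/|q|$. If $r=1$ this is just a sign, however many other modes take part in the interaction.

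The first correction to the Friedmann equation is easily found when $u$ is a function of the fields $x_J$ and the modes in $I_*$ share the values $v_J=v_o>0$ and $M_J=M_o$. Set $k=k_0$, and let $u_k(x)$ be the part of $u$ of degree $k$, with the fields outside $I_*$ set to zero. By \eqref{qp}, the field at the point $\zeta(q)$ is $x=q/\sqrt2$, and ${\rm Re}\,F_J = \f12 s_J\,\partial u/\partial x_J$. One iteration of \eqref{unst} gives, for $J\in I_*$,
\be
{\rm Re}\,Z_J = x_J + \f{\partial_Ju_k(x)}{2(k-2)M_o} + O(|x|^k),
\ee
while the rest of $Z$ is $O(|x|^{k-1})$. By Euler's identity, $\Phi/v_o = |x|^2 + k\,u_k(x)/[(k-2)M_o] + O(|x|^{k+1})$. This expansion is analytic and can be differentiated along $x\propto e^{M\chi}$, so the histories satisfy
\be \label{fried}
\left( \f{1}{3V}\f{\dd V}{\dd\chi} \right)^2 = \f{4\pi G}{3} \left[ 1 + \f{k\,u_k(n)}{M_o}\Big(\f{\ep V}{v_o}\Big)^{k/2-1} + O\big((\ep V)^{(k-1)/2}\big) \right].
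\ee
A fluid with equation of state $w_{\rm eff}$ contributes a term proportional to $V^{1-w_{\rm eff}}$, so the correction has $w_{\rm eff} = 2-k/2$. This exponent is known from approximate single-mode treatments \cite{dCPS, CGOP}. Equation \eqref{fried} shows that, for the lowest-order interaction, it survives the coupling of modes and holds for all states, displaced or not. It also shows that the range of volumes in \eqref{res2} cannot be enlarged in general. For a simplicial interaction $u_5$ is odd, so the sign of the correction is itself a quantum random variable.

\bigskip

For a single mode the histories can be found exactly, which allows a direct comparison with \cite{CGOP}. Write $u = M_o\gamma(x)$. The solutions \eqref{unst} have zero classical energy, so $p^2 = x^2+2\gamma$, while $\dd x/\dd\chi = -M_op$ and $|z|^2 = (x^2+p^2)/2$. Therefore
\be \label{one}
\ep V = v_o(x^2+\gamma), \qquad
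\left( \f{1}{3V}\f{\dd V}{\dd\chi} \right)^2 = \f{\pi G}{3}\, \f{(x^2+2\gamma)(2x+\gamma')^2}{(x^2+\gamma)^2}.
\ee
An equation of this type was obtained for the classical quartic system in \cite{GP}. By \eqref{res3}, it governs every quantum state at weak coupling.

The model of \cite{CGOP} has $U = M_o[g_4(a+a^\dag)^4/4 + g_6(a+a^\dag)^6/6]$ with $g_4,g_6>0$, in the convention $a+a^\dag=\sqrt2\,x$. It is of the form \eqref{int} with $g_4\propto\ep$ and $g_6\propto\ep^2$. To first order in the couplings, \eqref{one} reads
\be
\left( \f{1}{3V}\f{\dd V}{\dd\chi} \right)^2 = \f{4\pi G}{3} \left[ 1 + 4g_4\f{V}{v_o} + 8g_6\f{V^2}{v_o^2} \right].
\ee
For the mean volume, the Gaussian closure gives the coefficients 12 and 120. The extra factors 3 and 15 are the fourth and sixth moments of a Gaussian $q$, and they are absent in any individual history.

Equation \eqref{one} also shows what happens once these terms dominate. Let $\gamma = \sum_{k=3}^6c_kx^k$ with $c_k\ge0$ not all zero, and take $x>0$. (For even $\gamma$ the branch $x<0$ is identical.) Then $x$ and $V$ increase monotonically. Proper time is defined as usual by $\dd\chi/\dd\tau = \pi_\chi/V$ with $\pi_\chi$ constant, and the expansion accelerates if and only if $S = (\dd V^{1/3}/\dd\tau)^2$ increases with $V$. From \eqref{one}, $S\propto(x^2+2\gamma)(2x+\gamma')^2(x^2+\gamma)^{-10/3}$. With $y=\gamma/x^2$, $y_1 = x\partial_xy$ and $y_2 = x\partial_xy_1$,
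\be
x\partial_x\ln S = -\f83 + \f{2y_1}{1+2y} + \f{2(2y_1+y_2)}{2+2y+y_1} - \f{10\,y_1}{3(1+y)}.
\ee
Since $y$ has degree at most four and non-negative coefficients, $y_1\le4y$ and $y_2\le4y_1$. In terms of $\nu = y_1/[4(1+y)]$, which obeys $0\le\nu\le y/(1+y)<1$, this gives
\be
x\partial_x\ln S \le 4\Big[h(\nu)-\f23\Big], \qquad h(\nu) = \f{2\nu}{1+\nu} + \f{6\nu}{1+2\nu} - \f{10\nu}{3}.
\ee
The function $h$ is concave, with $h(\f13) = \f{53}{90}$ and $h'(\f13) = -\f{29}{600}$. It lies below its tangent, so $h \le \f{53}{90}+\f{29}{1800} < \f23$ on $[0,1]$.

Thus \emph{the limiting histories of this model never accelerate}. The interaction does come to dominate the clock, but at large $x$ the right-hand side of \eqref{one} grows as $V^{1-2/d}$. For $d=6$ this is the behavior of radiation. The difference from complex-field models of dark energy \cite{MLO, GO} arises because here the volume depends on the momentum $p$ as well as on the field.

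The same example shows why probabilities had to be used in place of mean values. For $f(y) = \min(|y|,c)^{1/2}$ one has $\langle Y\rangle \ge \|\one(\ell_\infty Q\in\Omega)f(Y)\Psi\|^2$. By the adjoint of \eqref{res3}, this vector converges weakly to $\one(\ell_\infty Q\in\Omega)f(\Phi_{\ell_\infty}(Q))\Psi$. Using lower semicontinuity of the norm and then letting $c\to\infty$,
\be \label{mean}
\liminf e^{-2M\chi}\langle V(\chi)\rangle \ge \int_{\ell_\infty q\in\Omega}\Phi_{\ell_\infty}(q)\,\varrho(q)\,\dd q,
\ee
where $\varrho$ is the probability density of $Q$. For the $\gamma$ above, $\dd x/\dd t = M\sqrt{x^2+2\gamma}$, so the solution blows up at a finite $q_*>0$. Along it $\dd q = Mq\,\dd t$, and
\be
\int\Phi\,\dd t = \f{v_o}{M}\int^\infty \f{x^2+\gamma}{\sqrt{x^2+2\gamma}}\,\dd x = \infty,
\ee
so $\Phi$ is not integrable at $q_*$. For every Gaussian state $\varrho$ is continuous and positive, and \eqref{mean} is then infinite for every $\ell_\infty>0$, however small. The mean volume is dominated by rare histories close to blow-up, and no closure that keeps $\ep\langle V\rangle$ finite can be asymptotically exact there. Divergent mean volumes of a different origin are known in LQC \cite{Kaminski}.

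\section{Discussion}
\label{s.disc}

The bounce and the Friedmann limit found in \cite{WE} require neither a free theory nor a condensate. At weak coupling, the instability of the relational Hamiltonian amplifies the $r$ commuting observables $Q$, and these determine the later volume in every state. The resulting histories follow the classical GFT equations even when the interaction is dominant, and up to classical blow-up they do not depend on the self-adjoint extension. What distinguishes a large condensate is that it singles out one history, and that it stays sharply peaked through the bounce.

The results have definite limits. They assume finitely many unstable modes and the regularity condition \eqref{uv}, which an unregularized simplicial vertex need not satisfy. The bounds \eqref{res1} and \eqref{res2} hold at finite coupling, but \eqref{res3} is a limit for each fixed state, with no rate, and it covers times up to $(2M)^{-1}\ln(1/\ep)$ plus an arbitrary constant. Also, only the total volume has been studied, so nothing is claimed about the homogeneity of the emergent space.

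Several extensions suggest themselves. For a confining interaction a history may return to small volume, and describing the next bounce would require going beyond the times considered here. It would be useful to know whether \eqref{key} can be made uniform in the spin cutoff for a renormalizable model. Finally, with further scalar fields as rods the unstable modes form a continuum, and it would be interesting to see whether the random vector $q$ then becomes a random field that seeds inhomogeneities.

\end{document}
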